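\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\def\R{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eop}{{\hfill$\Box$}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short existence proof for minimizers of the particle
number-Casimir functional for the Einstein-Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Andr\'easson and Kunze \cite{AK2} stated that for each exponent $k\in ]0,2]$
the particle number-Casimir functional of the Einstein-Vlasov system satisfies
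the Casimir-binding-energy condition (CBEC) and has a bounded minimizer of compact
support. Andr\'easson and Martinson \cite{AM} found an error in the verification
of (CBEC) and repaired it for $k<3/2$. We give a short, self-contained proof
that (CBEC) yields such a minimizer for every $k>0$, and that (CBEC) holds for
$k<3/2$. Compactness follows from one pointwise inequality in $v$-space and one
linear tail estimate in $x$-space. We also show that the original statement
is false for $k\in [3/2,2]$: if the mass is small, then (CBEC) fails and no
minimizer exists. Thus the theorem of \cite{AK2} is obtained for exactly those
parameters for which it is true.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In General Relativity, a self-gravitating collisionless gas is governed by the
Einstein-Vlasov system. Its Newtonian counterpart, the Vlasov-Poisson system,
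has steady states that minimize an energy-Casimir functional, and Guo and Rein
\cite{GR} deduced their stability from this property. A relativistic functional
for the same purpose was proposed by Wolansky \cite{Wol}, but his existence
argument has gaps; see \cite{AK}.

Andr\'easson and Kunze \cite{AK2} set up an obstacle problem for Wolansky's
functional and developed a compactness theory for it. Recently Andr\'easson
and Martinson \cite{AM} corrected one step of that work, and they showed that
the minimizers are static solutions under a smallness condition. As far as we know,
\cite{AK2} together with this correction is the only existence proof available.
The purpose of this paper is to replace it by a much shorter one.

We first describe the problem. Fix $k>0$ and write
\[ \chi(s)=\frac{k}{k+1}\,s^{1+1/k},\qquad\phi(s)=\chi(s)-s,
   \qquad\cE=\sqrt{1+|v|^2}. \]
Let $f=f(x,v)\ge 0$ be measurable on $\R^3\times\R^3$ and spherically symmetric,
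i.e., $f(Ax,Av)=f(x,v)$ for $A\in{\rm SO}(3)$. With $r=|x|$, its density, mass
function and total mass are
\[ \rho_f(r)=\int_{\R^3}\cE f\,dv,\qquad m_f(r)=\int_{|x|\le r}\rho_f\,dx,
   \qquad M_f=\int_{\R^3}\rho_f\,dx. \]
The particle number-Casimir functional is
\[ \cD(f)=\int_{\R^3}\int_{\R^3} e^{\lambda_f}\phi(f)\,dx\,dv,
   \qquad e^{\lambda_f}=\Big(1-\frac{2m_f}{r}\Big)^{-1/2}. \]
Throughout, the parameters $M>0$, $\beta\in ]0,\frac12[$ and $\sigma_0$ are
subject to
\begin{equation}\label{sig}
   0<\sigma_0\le\min\Big\{1,\frac{3\beta^3}{4\pi M^2}\Big\}.
\end{equation}
Among the functions $f$ as above we single out the classes
\[ \cA=\{f: \rho_f\le\sigma_0,\ M_f=M\},\qquad
   \cB=\{f: \rho_f\le\sigma_0,\ M_f\le M\}. \]
If $f\in\cB$, then $m_f^3\le M^2\cdot\frac{4\pi}{3}\sigma_0r^3$, and hence
\begin{equation}\label{mr}
   \frac{m_f}{r}\le\Big(\frac{4\pi}{3}M^2\sigma_0\Big)^{1/3}\le\beta,
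   \qquad 1\le e^{\lambda_f}\le c_\beta=\frac{1}{\sqrt{1-2\beta}}.
\end{equation}
Since $\phi(f)\ge-\cE f$, the functional is well-defined on $\cB$, with values
in $[-c_\beta M,\infty]$. The question is whether
\[ I=\inf_{f\in\cA}\cD(f) \]
is attained. The following notion is taken from \cite{AK2}.

\begin{definition}
The Casimir-binding-energy condition (CBEC) is the inequality $I<-M$.
\end{definition}

The main theorem of \cite{AK2}, Theorem 2.2 there, asserts for all $k\in ]0,2]$
that (CBEC) holds and that $I$ is attained by a compactly supported function
$f_0\le 1$. As pointed out in \cite{AM}, the verification of (CBEC) in
\cite[Lemma 4.2]{AK2} has $\arcsin$ in a place where ${\rm arsinh}$ is required.
In \cite[Prop.~1.2]{AM} the condition is recovered for $k<3/2$. We will see that
for $k\in [3/2,2]$ the assertion is false for some parameters, so that no
proof can cover all of the range originally stated.

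The results and their relation to earlier work are described in Section
\ref{main_sect}. Sections \ref{v_sect} and \ref{x_sect} contain the existence
proof. In Section \ref{cbec_sect} we verify (CBEC) for $k<3/2$ and then turn to
$k\ge 3/2$. None of the results of the papers cited is used in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results and ideas of proofs}
\label{main_sect}

\begin{theorem}\label{mainthm}
Let $k>0$ and assume (\ref{sig}).
\begin{itemize}
\item[(a)] If (CBEC) holds, then there is $f_0\in\cA\cap L^{1+1/k}(\R^3\times\R^3)$
with $\cD(f_0)=I$. Moreover, $f_0\le 1$, and there are $R_0,S_0>0$ such that
$f_0(x,v)=0$ whenever $|x|\ge R_0$ or $|v|\ge S_0$.
\item[(b)] If $k<3/2$, then (CBEC) holds.
\end{itemize}
\end{theorem}

Since (CBEC) is part of the conclusion of \cite[Thm.~2.2]{AK2}, part (a) gives
that conclusion for every choice of $k,M,\beta,\sigma_0$ for which it is valid.
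It also removes the restriction $k\le 2$. For $k\ge 3/2$ the outcome depends on
the parameters, in the following way.

\begin{theorem}\label{largek}
Let $k\ge 3/2$, assume (\ref{sig}), and put
\[ \nu=k+\frac32,\qquad\Lambda=M^{2/3}\,\sigma_0^{1/3-1/\nu}. \]
\begin{itemize}
\item[(a)] If $\Lambda\ge 3$, then (CBEC) holds, and Theorem \ref{mainthm}(a) applies.
\item[(b)] If $\Lambda\le 1/36$, then $I=-M$ and $\cD(f)>-M$ for all $f\in\cA$.
Thus (CBEC) fails and there is no minimizer.
\end{itemize}
\end{theorem}

Both cases occur for every $k\ge 3/2$ and every $\beta$. The first one applies if
$\sigma_0=3\beta^3/(4\pi M^2)$ and $M$ is large. Since $\nu\ge 3$ and
$\sigma_0\le 1$, the second one applies if $M\le 1/216$, whatever $\sigma_0$ is.
We have not found this counterexample in the literature.
\medskip

The proof of Theorem \ref{mainthm}(a) moves a minimizing sequence into a fixed
bounded subset of phase space before any limit is taken. It has three steps.

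First, $\lambda_f$ depends on $f$ only through $\rho_f$. Hence at each $x$ we may
replace $f(x,\cdot)$ by the best velocity profile with the same density. This
profile is explicit, it is at most $1$, and the obstacle $\rho_f\le\sigma_0$ bounds
its support. Minimizing at fixed density is a known idea; see Wolansky
\cite{Wol0} and Rein \cite{Rein} for the Newtonian case and \cite{Wol,AK1} for the
present functional. In \cite[Section 7]{AK2} and \cite{AM} it serves to identify the
minimizer once existence and compact support are known. Applied at the outset, it
makes both the rearrangements of \cite[Section 3]{AK2} and the variational
inequality of \cite[Section 6]{AK2} unnecessary.

Second, by scaling, a unit of mass lowers $\cD$ on average by at most $q=-I/M$,
and (CBEC) means that $q>1$. Far away from the origin a unit of mass lowers $\cD$
by hardly more than $1$. Cutting off and rescaling is the device of
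\cite[Lemmas 5.1, 5.2]{AK2}. We compare the truncated function directly with $I$,
which gives a bound that is linear in the exterior mass. It excludes
partial and total loss of mass and yields the support radius at the same time.
A Newtonian estimate of this type is in \cite[Section 4]{Rein}.

Third, on a bounded set the weights $e^\lambda$ converge strongly. Lower
semicontinuity then needs only the convexity of the scalar function $\phi$, and
not the convexity of a functional as in \cite[Lemma 9.1]{AK2}.

Theorem \ref{mainthm}(b) is due to \cite{AM}; we include a short proof with a
different test function. Theorem \ref{largek}(b) rests on the classical comparison
of the Newtonian potential energy with $M^{2/3}\int\rho^{4/3}\,dx$, which is
familiar from the Chandrasekhar mass \cite{LY}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Minimization in $v$-space}
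\label{v_sect}

For $\eps\in ]0,1]$ let
\[ \psi_\eps(v)=(1-\eps\cE)_+^k,\qquad
   \varrho(\eps)=\int_{\R^3}\cE\,\psi_\eps\,dv. \]
The function $\varrho$ is continuous and strictly decreasing, with $\varrho(1)=0$
and $\varrho(\eps)\to\infty$ as $\eps\to 0$. Thus it has a continuous decreasing
inverse $\varrho^{-1}:[0,\infty[\,\to\,]0,1]$. The convex function
$s\mapsto\phi(s)+\eps\cE s$ has the derivative $s^{1/k}-(1-\eps\cE)$, so its
minimum over $[0,\infty[$ is attained at $s=\psi_\eps(v)$. That is,
\begin{equation}\label{key}
   \phi(\psi_\eps)+\eps\cE\psi_\eps\le\phi(s)+\eps\cE s,\qquad s\ge 0.
\end{equation}

\begin{lemma}\label{vlem}
Let $S_0=1/\varrho^{-1}(\sigma_0)$. For every $f\in\cA$ there is $\hat f\in\cA$
such that $\cD(\hat f)\le\cD(f)$, $\hat f\le 1$, and $\hat f(x,v)=0$ for $|v|\ge S_0$.
\end{lemma}
{\bf Proof\,:} Put $\eps(x)=\varrho^{-1}(\rho_f(x))$ and
$\hat f(x,v)=\psi_{\eps(x)}(v)\le 1$. Then $\rho_{\hat f}=\rho_f$, so that
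$\hat f\in\cA$ and $\lambda_{\hat f}=\lambda_f$. From $\rho_f\le\sigma_0$ we get
$\eps(x)\ge 1/S_0$, which gives the support property. Now take $\eps=\eps(x)$ and
$s=f(x,v)$ in (\ref{key}) and integrate over $v$. The term $\eps(x)\rho_f(x)$
appears on both sides, whence $\int\phi(\hat f)\,dv\le\int\phi(f)\,dv$. It remains
to multiply by $e^{\lambda_f}$ and to integrate over $x$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Truncation in $x$-space and existence of a minimizer}
\label{x_sect}

Recall that $q=-I/M$. This number is finite, since $\cA\neq\emptyset$ and
$\cD(\hat f)\le 0$ in Lemma \ref{vlem}.

\begin{lemma}\label{scalem}
If $g\in\cB$, then $\cD(g)\ge-qM_g$.
\end{lemma}
{\bf Proof\,:} We may assume that $\gamma=M_g/M$ is positive. The function
$g_\gamma(x,v)=\gamma^2g(\gamma x,v)$ has the density
$\gamma^2\rho_g(\gamma r)\le\sigma_0$ and the mass function
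$\gamma^{-1}m_g(\gamma r)$. Therefore $g_\gamma\in\cA$ and
$\lambda_{g_\gamma}(r)=\lambda_g(\gamma r)$. Changing variables and using
$\gamma\le 1$, we obtain
\begin{equation}\label{scal}
   I\le\cD(g_\gamma)=\frac1\gamma\int_{\R^3}\int_{\R^3}e^{\lambda_g}
   \big(\gamma^{2/k}\chi(g)-g\big)\,dx\,dv\le\frac1\gamma\,\cD(g),
\end{equation}
and $\gamma I=-qM_g$.
\eop

\begin{lemma}\label{xlem}
Let $R>2M$ and $c=(1-2M/R)^{-1/2}$. For $f\in\cA$ put $g={\bf 1}_{\{|x|<R\}}f$ and
$\Delta M=M-M_g$. Then
\begin{equation}\label{tail}
   \cD(f)\ge\cD(g)-c\,\Delta M\ge I+(q-c)\,\Delta M.
\end{equation}
\end{lemma}
{\bf Proof\,:} For $r<R$ we have $g=f$ and $\lambda_g=\lambda_f$, whereas
$e^{\lambda_f}\phi(f)\ge-c\,\cE f$ for $r\ge R$. This is the first inequality.
The second one follows from Lemma \ref{scalem}, which says that
$\cD(g)\ge-q(M-\Delta M)=I+q\,\Delta M$.
\eop

\noindent
{\bf Proof of Theorem \ref{mainthm}(a)\,:} By (CBEC) we have $q>1$, so we can fix
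$R=R_0>2M$ so large that $c<q$. Let $(f_n)\subset\cA$ be a minimizing sequence.
By Lemma \ref{vlem} we may suppose that $f_n\le 1$ and that $f_n=0$ for $|v|\ge S_0$.
Put $g_n={\bf 1}_{\{|x|<R_0\}}f_n$. Since $\cD(f_n)\to I$ and $q-c>0$, it follows from
(\ref{tail}) that
\begin{equation}\label{gn}
   M_{g_n}\to M\qquad\mbox{and}\qquad\cD(g_n)\to I.
\end{equation}
With $K=\{(x,v):|x|<R_0,\ |v|<S_0\}$, all $g_n$ belong to
\[ \cC=\{g\in\cB: g\le{\bf 1}_K\}. \]
This is a bounded convex subset of $L^2(K)$. It is also closed: a convergent
sequence has an a.e.~convergent subsequence, whose pointwise lower limit lies in
$\cC$ by Fatou's lemma. Hence, along a subsequence, $g_n\rightharpoonup f_0$ in
$L^2(K)$ for some $f_0\in\cC$.

Testing with $\cE\,{\bf 1}_{\{|x|\le r\}}$ gives $m_{g_n}(r)\to m_{f_0}(r)$ for
every $r>0$. For $r=R_0$ this shows that $M_{f_0}=M$, so $f_0\in\cA$. It also shows that
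$e^{\lambda_{g_n}}\to e^{\lambda_{f_0}}$ pointwise, and thus in $L^1(K)$ by (\ref{mr})
and dominated convergence. Since $|\phi|\le 1$ on $[0,1]$ and $\phi$ is convex,
\begin{eqnarray*}
   \cD(g_n) & = & \iint_K e^{\lambda_{f_0}}\phi(g_n)\,dx\,dv+o(1)
   \\ & \ge & \cD(f_0)+\iint_K e^{\lambda_{f_0}}\phi'(f_0)\,(g_n-f_0)\,dx\,dv+o(1).
\end{eqnarray*}
The last integral tends to zero, because $e^{\lambda_{f_0}}\phi'(f_0)
=e^{\lambda_{f_0}}(f_0^{1/k}-1)$ is bounded. By (\ref{gn}) we get $\cD(f_0)\le I$,
so $f_0$ is a minimizer. The remaining assertions follow from
$0\le f_0\le{\bf 1}_K$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{When does the Casimir-binding-energy condition hold?}
\label{cbec_sect}

In this section $\nu=k+3/2$ for any $k>0$.

\subsection{A sufficient condition}

\begin{lemma}\label{test}
One always has $I\le-M$. If $M^{2/3}\sigma^{1/3-1/\nu}\ge 3$ for some
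$\sigma\in ]0,\sigma_0]$, then $I<-M$.
\end{lemma}
{\bf Proof\,:} For $\sigma\in ]0,\sigma_0]$ write $\eps=\varrho^{-1}(\sigma)=1-t$.
If $|v|^2\le t$, then $1-\eps\cE\ge 1-(1-t)(1+t/2)\ge t/2$. Therefore
\[ \sigma=\varrho(\eps)\ge\frac{4\pi}{3}\,t^{3/2}\Big(\frac t2\Big)^k
   \ge\Big(\frac t2\Big)^\nu,\qquad\mbox{i.e.,}\qquad t\le 2\sigma^{1/\nu}. \]
Define $a$ by $\frac{4\pi}{3}\sigma a^3=M$ and consider
$h={\bf 1}_{\{|x|\le a\}}\psi_\eps(v)\in\cA$. Taking $s=0$ in (\ref{key}) gives
$\phi(\psi_\eps)\le-\eps\cE\psi_\eps$, and for $r\le a$ we have
$e^{\lambda_h}\ge 1+m_h/r=1+Mr^2/a^3$. Hence
\[ I\le\cD(h)\le-\eps\sigma\int_{|x|\le a}\Big(1+\frac{Mr^2}{a^3}\Big)\,dx
   =-(1-t)(1+y)\,M,\qquad y=\frac{3M}{5a}. \]
Letting $\sigma\to 0$ proves that $I\le-M$. Next,
$M/a=(\frac{4\pi}{3}M^2\sigma)^{1/3}\le\beta$ yields
$\frac{9}{10}M^{2/3}\sigma^{1/3}\le y\le\frac{3}{10}$. If $\sigma$ is as in the
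second claim, then
\[ t\le 2\sigma^{1/\nu}\le\frac23\,M^{2/3}\sigma^{1/3}
   <\frac{9}{13}\,M^{2/3}\sigma^{1/3}\le\frac{y}{1+y}, \]
which means that $(1-t)(1+y)>1$.
\eop

\noindent
{\bf Proof of Theorems \ref{mainthm}(b) and \ref{largek}(a)\,:} If $k<3/2$, then
$1/3-1/\nu<0$, so Lemma \ref{test} applies with any sufficiently small $\sigma$.
If $k\ge 3/2$ and $\Lambda\ge 3$, then it applies with $\sigma=\sigma_0$.
\eop

This completes the proof of Theorem \ref{mainthm}. The rest of the paper is needed
only to show that the theorem cannot be extended to all of the range stated in \cite{AK2}.

\subsection{Non-existence for $k\ge 3/2$}

{\bf Proof of Theorem \ref{largek}(b)\,:} By Lemma \ref{test} it suffices to prove
that $\cD(f)>-M$ for $f\in\cA$. We drop the index $f$ and put
$J=\int\rho^{1+1/\nu}\,dx\in ]0,M]$. From $\phi(f)+\cE f\ge 0$ and $e^\lambda\ge 1$
we obtain
\begin{equation}\label{split}
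   \cD(f)+M\ge\int_{\R^3}\int_{\R^3}(\phi(f)+\cE f)\,dx\,dv
   -\int_{\R^3}(e^\lambda-1)\,\rho\,dx.
\end{equation}

To bound the first term, fix $x$ and let $t=\frac13\rho(x)^{1/\nu}\le\frac13$ and
$\eps=1-t$. The left-hand side of (\ref{key}) equals
$-\frac{1}{k+1}(1-\eps\cE)_+^{k+1}$, so that
\[ \phi(f)+\cE f\ge t\,\cE f-\frac{1}{k+1}\,(1-\eps\cE)_+^{k+1}. \]
Here $(1-\eps\cE)_+\le t$, and this function vanishes unless
$|v|^2<(1-t)^{-2}-1\le 4t$. Owing to $k+1\ge 5/2$ and $t^\nu\le\rho/27$, it follows that
\[ \int_{\R^3}(\phi(f)+\cE f)\,dv\ge t\rho-\frac{64\pi}{15}\,t^{\nu+1}
   \ge\frac{t\rho}{2}=\frac16\,\rho^{1+1/\nu}. \]
Thus the first term in (\ref{split}) is at least $J/6$.

For the second term, (\ref{mr}) and $\sigma_0\le 1$ imply that
$m/r\le 2\Lambda\le 1/4$, and consequently $e^\lambda-1\le 2m/r$. An integration by
parts shows that
\[ W:=\int_{\R^3}\frac mr\,\rho\,dx=\int_0^\infty\frac{mm'}{r}\,dr
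   =\frac12\int_0^\infty\frac{m^2}{r^2}\,dr, \]
where $0<W\le\beta M$. By H\"older's inequality and $m\le M$,
\[ W\le{\|\rho\|}_{4/3}\Big(4\pi\int_0^\infty\frac{m^4}{r^2}\,dr\Big)^{1/4}
   \le{\|\rho\|}_{4/3}\,(8\pi M^2W)^{1/4}. \]
Since $\rho^{4/3}\le\sigma_0^{1/3-1/\nu}\rho^{1+1/\nu}$ for $\nu\ge 3$, we deduce that
\[ W\le(8\pi M^2)^{1/3}\int_{\R^3}\rho^{4/3}\,dx\le(8\pi)^{1/3}\Lambda J<3\Lambda J. \]
Altogether, $\cD(f)+M\ge J/6-2W>(1/6-6\Lambda)J\ge 0$.
\eop

\begin{remark}{\rm
For fixed $k$, $\beta$ and $\sigma_0$, the condition (CBEC) is also necessary for
the existence of a minimizer, except possibly at one value of the mass. Indeed, let
$M'<M$ both be allowed by (\ref{sig}), and suppose that $g$ is a minimizer for the
mass $M'$. Then the last inequality in (\ref{scal}) is strict, and Lemma \ref{test}
gives $I<(M/M')\,\cD(g)\le-M$. So if (CBEC) fails for some mass, then there is no
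minimizer for any smaller mass. Let $M_\ast$ be the supremum of the masses allowed
by (\ref{sig}) for which (CBEC) fails, with $M_\ast=0$ if there are none. Then
a minimizer exists for the allowed masses $M>M_\ast$, and none exists for $M<M_\ast$.
By Theorems \ref{mainthm} and \ref{largek}, $M_\ast=0$ if and only if $k<3/2$.
}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{AK} {\sc H.~Andr\'easson \& M.~Kunze}:
Comments on the paper `Static solutions of the Vlasov-Einstein system' by G.~Wolansky,
{\em Arch.~Ration.~Mech.~Anal.}~{\bf 235}, 783--791 (2020)

\bibitem{AK1} {\sc H.~Andr\'easson \& M.~Kunze}:
Static solutions to the spherically symmetric Einstein-Vlasov system:
a particle number-Casimir approach,
{\em SIAM J.~Math.~Anal.}~{\bf 55} (2023); arXiv:2202.01835

\bibitem{AK2} {\sc H.~Andr\'easson \& M.~Kunze}:
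Existence of a minimizer to the particle number-Casimir functional for the
Einstein-Vlasov system, arXiv:2402.10657 (2024); journal version 2025.
Our references follow the numbering of the arXiv version.

\bibitem{AM} {\sc H.~Andr\'easson \& E.~Martinson}:
Static solutions to the Einstein-Vlasov system as minimisers to the particle
number-Casimir functional, arXiv:2612.29428 (2026)

\bibitem{GR} {\sc Y.~Guo \& G.~Rein}:
Stable steady states in stellar dynamics,
{\em Arch.~Ration.~Mech.~Anal.}~{\bf 147}, 225--243 (1999)

\bibitem{LY} {\sc E.H.~Lieb \& H.-T.~Yau}:
The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics,
{\em Comm.~Math.~Phys.}~{\bf 112}, 147--174 (1987)

\bibitem{Rein} {\sc G.~Rein}:
Reduction and a concentration-compactness principle for energy-Casimir functionals,
{\em SIAM J.~Math.~Anal.}~{\bf 33}, 896--912 (2001); arXiv:math-ph/0105017

\bibitem{Wol0} {\sc G.~Wolansky}:
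On nonlinear stability of polytropic galaxies,
{\em Ann.~Inst.~H.~Poincar\'e Anal.~Non Lin\'eaire}~{\bf 16}, 15--48 (1999)

\bibitem{Wol} {\sc G.~Wolansky}:
Static solutions of the Vlasov-Einstein system,
{\em Arch.~Ration.~Mech.~Anal.}~{\bf 156}, 205--230 (2001)

\end{thebibliography}

\end{document}
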